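# A short proof of the asymptotic formula for the number of Gallai colorings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bastos, Benevides and Han proved that, for $k\le 2^{n/4300}$, the complete graph $K_n$ has $\big(\binom k2+o(1)\big)2^{\binom n2}$ edge colorings from $k$ given colors with no rainbow triangle. We give a short, self-contained proof consisting of one elementary lemma, an encoding and a geometric series. A closer look at the same series gives the second-order term and shows that the formula holds if and only if $k=o(2^{n/3}n^{-2/3})$.

## 1. Introduction

An edge coloring of a complete graph is a *Gallai coloring* if no triangle is *rainbow*, that is, has three distinct colors. Let $c(n,k)$ be the number of Gallai colorings of the complete graph on $[n]=\{1,\dots,n\}$ with colors from $[k]$. Not all colors need be used. Every coloring with at most two colors is Gallai, which suggests the formula

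$$
c(n,k)=\left(\binom k2+o(1)\right)2^{\binom n2}. \tag{1}
$$

Throughout, $n\to\infty$, and all $o(\cdot)$ and $O(\cdot)$ terms are uniform in $k$ over the stated range.

### Previous results

For three colors, Falgas-Ravry, O'Connell and Uzzell [6] proved $c(n,3)=2^{(1+o(1))\binom n2}$. Benevides, Hoppen and Sampaio [4] proved $c(n,3)=O\big((n-1)!\,2^{\binom n2}\big)$, and Bastos, Benevides, Mota and Sau [3] improved this to $c(n,3)\le 7(n+1)2^{\binom n2}$.

Balogh and Li [1] proved (1) for fixed $k$, using containers and stability. Independently, Bastos, Benevides and Han [2] proved (1) for all $2<k\le 2^{n/4300}$. These are the two proofs cited in recent work such as [5], and I know of no other proof and no larger range.

The proof in [2] is elementary but has many parts. It quotes two theorems of Gyárfás and Simonyi [8], proves several bounds on the number of one-vertex extensions of a coloring, and counts an auxiliary family of colorings. It then divides the colorings with at least three colors into four classes and estimates each separately.

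### What is new

The main contribution is a simpler proof of the theorem of [2]. With no extra work it gives a larger range.

**Theorem 1.** *Formula (1) holds uniformly for $2\le k\le 2^{n/10}$.*

Section 2 contains the whole proof. It quotes no outside result, uses no extension bounds, and handles all colorings with at least three colors in a single estimate.

Section 3, which is not needed for Theorem 1, sharpens that estimate. Let $b(n,k)$ be the number of colorings counted by $c(n,k)$ that use at least three colors.

**Theorem 2.** *Uniformly for $3\le k\le 2^{n/2}/n^2$,*

$$
b(n,k)=(3+o(1))\binom k3\frac{n^2}{2^n}\,2^{\binom n2}.
$$

*Moreover, for any sequence $k=k(n)\ge 3$, formula (1) holds if and only if $k=o(2^{n/3}n^{-2/3})$.*

In particular, for $3\le k\le 2^{n/2}/n^2$, the proportion of Gallai colorings with more than two colors is $(1+o(1))(k-2)n^22^{-n}$, which tends to $0$. The journal version of [2] notes that the statement "almost all Gallai colorings use only two colors" fails for $k\ge 2^{n/2}$. Our range for that statement is therefore optimal up to a factor $n^2$.

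### Credit for the ingredients

The lemma in Section 2 is a form of Gallai's decomposition theorem [7]. It is not new, and its proof follows the standard argument (see [8]). I include the proof so that nothing is hidden in a citation. Contracting modules is the classical substitution decomposition [7, 9]. The new step is to count the sequences of contractions, with weights that turn the count into a geometric series.

## 2. Proof of Theorem 1

### A two-colored module

In an edge-colored complete graph, a vertex set $S$ is a *module* if, for each vertex $x\notin S$, all edges from $x$ to $S$ have the same color. Two facts follow directly from the definition:

- All edges between two disjoint modules have the same color.
- A module of the coloring induced on a module is a module of the whole coloring.

A *red component* is a component of the graph formed by all the vertices and the red edges. We call red *connected* if there is only one red component. The same terms apply to every color.

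**Lemma.** *Every Gallai coloring of $K_n$, $n\ge2$, has a module $S$ with $|S|\ge2$ inside which at most two colors appear.*

*Proof.* (a) *Every component of a color is a module.* Let $C$ be a red component and let $x\notin C$. If $yz$ is a red edge in $C$, then neither $xy$ nor $xz$ is red, so they have the same color. Following red paths in $C$ gives the claim.

(b) *At most two colors are connected.* We use induction on $n$, the case $n=2$ being clear. Suppose that red, blue and green are connected, and delete a vertex $v$. By induction one of them, say red, is disconnected in $K_n-v$. Consider the red components of $K_n-v$. By (a), any two of them are joined in a single color, which is not red.

Since the three colors are connected in $K_n$, the vertex $v$ has a red edge to every component, and it also has a blue edge and a green edge. Let $vy$ be blue, with $y$ in the component $B$. In any other component choose $x$ with $vx$ red. The triangle $vxy$ forces $xy$ to be blue. So $B$ is joined in blue to every other component. Likewise, some component $G$ is joined in green to every other component. As there are at least two components, this is impossible, whether or not $B=G$.

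(c) Let $S$ be a smallest module with at least two vertices. It exists because the whole vertex set is a module. Apply (a) to the coloring induced on $S$. By minimality, every color that appears inside $S$ is connected on $S$. By (b), there are at most two such colors. ∎

### The encoding

Given a Gallai coloring on $[n]$, repeat the following step until one vertex remains.

> Choose a module $S$ of the current coloring as in the lemma. Write down $S$ and the coloring inside $S$. Then delete all vertices of $S$ except the smallest.

Fix one such run for each coloring, and call the resulting list its *record*.

The record determines the coloring, because each step can be undone. Indeed, the colors inside $S$ were written down, and every edge from a vertex $x\notin S$ to $S$ has the color of the surviving edge from $x$ to $\min S$.

If the recorded sets have sizes $s_1,\dots,s_r$, then counting deleted vertices gives

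$$
\sum_{i=1}^r(s_i-1)=n-1. \tag{2}
$$

If the coloring uses at least three colors, the first set is not $[n]$. In that case $r\ge2$, and $2\le s_i\le n-1$ for every $i$.

### The count

For $s\ge2$, the number of colorings of $K_s$ that use at most two of the $k$ colors is

$$
t_s=k+\binom k2\Big(2^{\binom s2}-2\Big)=\binom k2 2^{\binom s2}-k(k-2). \tag{3}
$$

By (2), we have $2^{\binom n2}=\prod_i 2^{n(s_i-1)/2}$. So the number of records with sizes $s_1,\dots,s_r$ is at most

$$
\prod_{i=1}^r\binom n{s_i}t_{s_i}=2^{\binom n2}\prod_{i=1}^r w_{s_i},
\qquad\text{where}\quad w_s=\binom ns\,t_s\,2^{-n(s-1)/2}. \tag{4}
$$

Put $\delta=\sum_{s=2}^{n-1}w_s$. Summing (4) over the possible sizes, and then dropping the constraint (2), gives

$$
b(n,k)\le 2^{\binom n2}\sum_{r\ge2}\delta^{\,r}. \tag{5}
$$

It remains to see that $\delta\to0$. For $2\le s\le n-1$, let $j=\min(s-1,\,n-s)$. Then $1\le j\le (n-1)/2$ and $\binom ns\le n^{j+1}\le n^{2j}$. Put $\rho=n^22^{-(n-1)/4}$. Since $t_s\le k^22^{\binom s2}$,

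$$
w_s\le k^2\binom ns2^{-(s-1)(n-s)/2}\le k^2n^{j+1}2^{-j(n-1-j)/2}\le k^2\rho^{\,j}. \tag{6}
$$

For large $n$ we have $\rho<1$. Thus, for $k\le 2^{n/10}$,

$$
\delta\le nk^2\rho\le 2n^32^{-n/20}\to0 .
$$

By (5), $b(n,k)=o\big(2^{\binom n2}\big)$. Since $c(n,k)=t_n+b(n,k)$, formula (1) follows from (3). ∎

## 3. The second-order term and the exact range

We now prove Theorem 2. Let $n$ be large, let $k\ge3$, and put

$$
N=\binom{n+1}2\binom k2(k-2)\,2^{\binom{n-1}2}
=3\binom k3\frac{n(n+1)}{2^n}\,2^{\binom n2}.
$$

The first assertion says that $b(n,k)=(1+o(1))N$ for $k\le 2^{n/2}/n^2$.

**Records with a set of size $n-1$.** By (2), the sizes in such a record are $(2,n-1)$ or $(n-1,2)$. The second set consists of all vertices left after the first step. So the record is specified by three items:

- the first set $S$, for which there are $\binom n2+n=\binom{n+1}2$ choices;
- a coloring $\psi$ of the set of size $n-1$ with at most two colors;
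- the color $a$ of the edge in the set of size $2$.

The decoded coloring uses at least three colors exactly when $\psi$ uses two colors and $a$ is a third. Hence these records contribute at most $N$ to $b(n,k)$.

**The lower bound.** Conversely, decode any triple $(S,\psi,a)$ in which $\psi$ uses two colors and $a$ is a third. The edges of color $a$ form a single edge if $|S|=2$, and a spanning star if $|S|=n-1$. A rainbow triangle would have to contain one of these edges. But a triangle containing such an edge has exactly two vertices in the module $S$, so it is not rainbow. The decoded coloring is therefore Gallai.

Now require that each of the two colors of $\psi$ appear on at least $n$ edges. For a given $S$ and a given pair of colors, this excludes at most $2n^{2n}=o\big(2^{\binom{n-1}2}\big)$ colorings $\psi$. Then $a$ is the unique least frequent of the three colors in the decoded coloring. Its edges determine $S$, and $\psi$ is recovered by restriction. Distinct triples of this kind thus give distinct colorings, and

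$$
b(n,k)\ge(1-o(1))N\qquad\text{uniformly for all }k\ge3. \tag{7}
$$

**All other records.** Assume that $\eta:=kn^22^{-n/2}\le1$. It remains to count the records with $2\le s_i\le n-2$ for all $i$. Since $t_2=k$, we have $w_2\le\eta/2$.

For $3\le s\le n-2$ we have $j\ge2$ in (6), and each $j$ arises from at most two values of $s$. Use the middle bound in (6) for $j=2,3,4$ and the last bound for $j\ge5$. This gives

$$
W:=\sum_{s=3}^{n-2}w_s=O\big(k^2(n^32^{-n}+\rho^5)\big)=O\big(k^2n^32^{-n}\big)=O(\eta^2/n).
$$

In particular, $W\le\eta^2/4$ for large $n$.

Give a recorded set *cost* $1$ if it has size $2$, and cost $2$ otherwise. By (2), every record under consideration has $r\ge2$ and total cost at least $4$. Indeed, if $r=2$ then both sizes are at least $3$; if $r=3$ then at least one is; and the case $r\ge4$ is clear.

In (4), extract from each $w_{s_i}$ a factor $\eta$ for each unit of cost. As $\eta\le1$, the number of these records is at most

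$$
2^{\binom n2}\,\eta^4\sum_{r\ge2}\left(\frac{w_2}{\eta}+\frac W{\eta^2}\right)^{r}
\le 2^{\binom n2}\,\eta^4\sum_{r\ge2}\left(\frac34\right)^r
\le 3\eta^4\,2^{\binom n2}.
$$

This is $o(N)$, because $\eta^4=(k^3n^22^{-n})(kn^62^{-n})$ and $kn^62^{-n}\le n^42^{-n/2}\to0$. Hence $b(n,k)\le(1+o(1))N$. Together with (7), this proves the first assertion.

**The exact range of (1).** By (3),

$$
c(n,k)-\binom k22^{\binom n2}=b(n,k)-k(k-2).
$$

For all $k\ge3$ we have $k(k-2)\le3\binom k3$, which is $o(b(n,k))$ by (7). So (1) is equivalent to $b(n,k)=o\big(2^{\binom n2}\big)$.

By (7), this condition forces $k^3n^2=o(2^n)$. Conversely, if $k^3n^2=o(2^n)$, then $k\le2^{n/2}/n^2$ for large $n$, and the first assertion gives $b(n,k)=o\big(2^{\binom n2}\big)$. Thus (1) holds if and only if $k=o(2^{n/3}n^{-2/3})$. ∎
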